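\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pcd}{\pi_{\operatorname{col}}^\delta}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Scal}{\mathcal S}

\title{Minimum-degree colored Tur\'an densities:\\ universality and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under an edge-density condition, the Tur\'an density of a finite family of properly vertex-colored graphs is rational and can be computed from a finite directed template. Chen, Lamaison, Li and Liu, who proved this, asked whether rationality persists under a minimum-degree condition. We show that every number in $[0,1)$ that is computable in subexponential time is the minimum-degree colored Tur\'an density of a finite family. This includes all algebraic numbers in $[0,1)$, as well as $1/e$ and $1/\pi$. Near $1$ a single forbidden graph suffices, and for every rational $\rho<1$ close to $1$, no algorithm decides whether minimum degree above $\rho$ forces a given colored graph. The same values and the same undecidability occur for the semidegree thresholds of finite families of acyclic digraphs. Thus the Brown--Erd\H{o}s--Simonovits algorithm for extremal digraph problems has no semidegree counterpart. The main tool is a fixed system of degree inequalities in which forbidden subgraphs enforce a computation, with an error linear in the loss of degree.
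\end{abstract}

\section{Introduction}

Which minimum degree forces a given subgraph, and can this threshold be computed? For an ordinary graph $F$, the Erd\H{o}s--Stone--Simonovits theorem~\cite{ESi,ESt} answers both questions: the normalized threshold is $1-1/(\chi(F)-1)$, just as for edge density. For digraphs the two conditions lead to different problems. Brown, Erd\H{o}s and Simonovits~\cite{BES} solved the edge-density problem by an algorithm. The degree problem contains the semidegree form of the Caccetta--H\"aggkvist conjecture~\cite{CH}, and progress on it has concerned particular digraphs, such as directed cycles of a fixed length~\cite{GV}.

Chen, Lamaison, Li and Liu~\cite{CLLL} recently found the same division among undirected graphs with prescribed vertex colors. A \emph{$k$-colored graph} is a graph partitioned into $k$ non-empty independent sets, its color classes. A \emph{colored homomorphism} is a graph homomorphism that sends each color class into a color class, and different classes into different classes. A colored graph has \emph{degree at least $\delta$} if each vertex is adjacent to at least a $\delta$ fraction of every class other than its own. For a non-empty finite family $\Fcal$ of colored graphs, the \emph{minimum-degree colored Tur\'an density} $\pcd(\Fcal)$ is the supremum of all $\delta$ such that, for each $k$, some $k$-colored graph of degree at least $\delta$ receives no colored homomorphism from a member of $\Fcal$.

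This parameter has a directed description. For a digraph $D$, let $\delta^+(D)$ and $\delta^-(D)$ be its minimum out-degree and in-degree, \emph{divided by $|V(D)|$}, and let $\delta^0(D)$ be the smaller of the two. Call $D$ \emph{$\Hcal$-free} if no member of $\Hcal$ has a homomorphism to $D$, and let $\pi^\delta(\Hcal)$ be the supremum of $\delta^0(D)$ over $\Hcal$-free digraphs. A linear order $\preceq$ of the colors of $F$ gives an acyclic digraph $F^{\preceq}$, in which each edge points to its end of larger color. Let $\Dcal(\Fcal)$ consist of all these orientations of members of $\Fcal$.

\begin{theorem}[\cite{CLLL}]\label{thm:reduction}
Every non-empty finite family $\Fcal$ of colored graphs satisfies $\pcd(\Fcal)=\pi^\delta(\Dcal(\Fcal))$.
\end{theorem}

For the edge-density analogue of $\pcd$, it is proved in~\cite{CLLL} that the values are the Lagrangians of finite loopless digraphs, and in particular are rational. That paper leaves the minimum-degree value set open, and asks whether $\pcd(\Fcal)$ must be rational.

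\subsection{The value set}

Call a real number \emph{feasible} if some Turing machine, given $m$, approximates it within $2^{-m}$ in time $2^{o(m)}$. All algebraic numbers are feasible, and so are $1/e$, $1/\pi$ and $\log 2$. Our first theorem answers the question above in the negative, throughout the unit interval.

\begin{theorem}\label{thm:main}
For every feasible $\alpha\in[0,1)$ there is a non-empty finite family $\Fcal$ of colored graphs with $\pcd(\Fcal)=\alpha$. Consequently, $\alpha=\pi^\delta(\Hcal)$ for a finite family $\Hcal$ of acyclic digraphs.
\end{theorem}

When $\alpha$ is irrational, no finite digraph attains it, so the extremal problem has no finite template. Some restriction on the running time is necessary.

\begin{proposition}\label{prop:time}
For every fixed $\Fcal$, the number $\pcd(\Fcal)$ can be approximated within $2^{-m}$ in time $2^{2^{O(m)}}$.
\end{proposition}

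\subsection{One forbidden graph and undecidability}

For large values, the family can be replaced by one graph.

\begin{theorem}\label{thm:single}
There is $\alpha_0<1$ such that every feasible $\alpha\in[\alpha_0,1)$ equals $\pcd(F)$ for a single colored graph $F$.
\end{theorem}

The construction is effective. It follows that no algorithm gives exact comparisons for $\pcd$, as the chromatic number does for ordinary graphs.

\begin{theorem}\label{thm:undecidable}
For every rational $\rho\in[\alpha_0,1)$, no algorithm decides, given a colored graph $F$, whether $\pcd(F)\le\rho$. For finite families of colored graphs, and for $\pi^\delta$ of finite families of acyclic digraphs, the same holds for a set of rationals $\rho$ that is dense in $(0,1)$.
\end{theorem}

The opposite inequality $\pcd(F)>\rho$ is always witnessed by a finite digraph. Hence no sound method based on finite, mechanically checkable certificates, such as flag algebras, proves every valid upper bound.

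The closest earlier results concern hypergraphs. Irrational Tur\'an densities of finite families were found by Baber and Talbot~\cite{BT} and by Pikhurko~\cite{Pik}. Gao, Pikhurko, Rong and Sun~\cite{GPRS} realized every rational in $[0,1)$ as a codegree density. Transcendental Tur\'an densities and the undecidability of exact comparison are due to Li, Liu and Liu; see the account of Li and Liu~\cite{LL}, who proved undecidability for a single forbidden $3$-graph and a fixed threshold. For graphs, Hatami and Norine~\cite{HN} proved that linear inequalities between homomorphism densities are undecidable. Our setting is more restricted. There is one binary relation, only acyclic configurations can be forbidden, and the corresponding edge-density problem is decidable.

\subsection{Computing with degree conditions}

A semidegree condition gives each vertex just two linear inequalities, and deleting arcs never creates a forbidden subgraph. A host can therefore escape any fine structure at a small cost in degree. To obtain an exact value, we have to ensure that escaping costs at least as much as it gains.

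We describe the target number by a game, in which one player announces its digits and the other may audit any of them. The positions of the game are stored as sizes of neighborhoods. A host that nearly satisfies the degree inequalities yields a nearly correct strategy, and such a strategy must announce all digits above the level of its error correctly.

To turn these inequalities into one semidegree condition, we place them inside a power of a directed cycle. These digraphs are the standard extremal examples for the Caccetta--H\"aggkvist conjecture, and we show that their semidegree depends on deleted arcs through an exact linear cost. A local-to-global lemma then produces a finite forbidden family.

Section~\ref{sec:tools} contains the tools. The technical results are stated in Section~\ref{sec:methods} and proved in Section~\ref{sec:technical}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:values}, and Theorems~\ref{thm:single} and~\ref{thm:undecidable} in Section~\ref{sec:single}. Section~\ref{sec:remarks} lists some open problems.

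\section{Preliminaries and tools}\label{sec:tools}

Unless stated otherwise, digraphs are finite and non-empty, and may have loops and opposite arcs. We write $D^{\opp}$ for the reverse of $D$, and put $\bar\delta=(\delta^++\delta^-)/2$. Following~\cite{CLLL}, the \emph{half-blowup} $D[m]$ is the colored graph on $V(D)\times[m]$ whose color classes are the $m$ \emph{layers} $V(D)\times\{i\}$, with $(u,i)$ adjacent to $(v,j)$, for $i<j$, exactly when $uv$ is an arc. Its orientation $D[m]^<$ projects to $D$.

A \emph{rational M\"obius map} is a non-constant map $x\mapsto(ax+b)/(cx+d)$ with rational coefficients. Such maps and their inverses preserve feasibility.

\subsection{Sampling and Ramsey theory}

A sequence of vertices of $D$, with repetitions allowed, spans a digraph whose vertices are the terms of the sequence. This digraph maps to $D$.

\begin{lemma}\label{lem:sample}
Given $L$ and a rational $\eps>0$, one can compute $N$ with the following property. In every digraph $D$, each set of at most $L$ vertices is contained in a sequence of $N$ vertices spanning a digraph $D'$ with $\delta^\pm(D')\ge\delta^\pm(D)-\eps$. For $L=0$ one can take $N=O(\eps^{-3})$.
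\end{lemma}

\begin{proof}
Complete the set with independent uniformly random vertices. If $N\ge4(L+1)/\eps$, Hoeffding's inequality~\cite{Hoe} shows that each of the $2N$ degree conditions fails with probability $e^{-\Omega(\eps^2N)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
Apply Lemma~\ref{lem:sample} with $L=0$ and $\eps=2^{-m}$. By Theorem~\ref{thm:reduction}, it suffices to maximize $\delta^0$ over the $\Dcal(\Fcal)$-free digraphs on $N$ vertices.
\end{proof}

The next statement combines the product Ramsey theorem with a theorem of Fishburn and Graham. Explicit bounds for both are given in~\cite{BST}.

\begin{theorem}[\cite{FG}]\label{thm:grid}
Given $d,c,\ell$, one can compute $m$ with the following property. For every $c$-coloring and every linear order of $[m]^d$, there is a monochromatic subgrid $A_1\times\dots\times A_d$, with all $|A_i|=\ell$, on which the order is lexicographic after permuting the coordinates and reversing some of them.
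\end{theorem}

\subsection{Circular digraphs}

For $1\le k<n$ and $i\in\Z_n$, the \emph{window} $I_i$ is $\{i+1,\dots,i+k\}$. The digraph $C_n^k$ on $\Z_n$ has an arc from $i$ to each element of $I_i$. Thus $I_i$ is both the out-neighborhood of $i$ and the in-neighborhood of $i+k+1$. For a vector $w$ we write $w(I)=\sum_{j\in I}w_j$.

\begin{lemma}\label{lem:windows}
Let $1\le k<n$, and let $n'\ge1$ and $k'\ge0$ be integers with $kn'-k'n=1$.
\begin{enumerate}
\item[(i)] For $w\in\mathbb R^{\Z_n}$ and $\delta\in\mathbb R$, put $W=\sum_iw_i$, $s_i=w(I_i)-\delta$, $S=\sum_is_i$ and $\omega=n'\delta-k'W$. Then
\begin{equation}\label{eq:windows}
w_{i+1}=\omega+\sum_{j=0}^{n'-1}s_{i+jk},\qquad \delta=k\omega+k'S,\qquad W=n\omega+n'S.
\end{equation}
\item[(ii)] If $D\to C_n^k$ and $w_i$ is the fraction of vertices mapped to $i$, then $w(I_i)\ge\max\{\delta^+(D),\delta^-(D)\}$ for every $i$.
\end{enumerate}
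\end{lemma}

\begin{proof}
The windows $I_{i+jk}$ with $0\le j<n'$ cover every point $k'$ times and $i+1$ once more. This gives the first identity. The other two follow from $S=kW-n\delta$.

For (ii), go backwards from $i$ to the first $i'$ with $w_{i'}>0$, allowing $i'=i$. All points of positive weight in $I_{i'}$ lie in $I_i$, so $w(I_i)\ge\delta^+(D)$. The bound by $\delta^-(D)$ is symmetric.
\end{proof}

\section{Methods}\label{sec:methods}

\subsection{Rigid schemes}

A \emph{scheme} consists of a finite set $T$ of \emph{types} and a finite set of \emph{patterns}. A pattern is an acyclic digraph with a type on each vertex. A \emph{typing} $V(D)\to T$ is \emph{valid} if no pattern has a type-preserving homomorphism to $D$, and $D$ is \emph{typable} if it has a valid typing. Any digraph that maps to a typable digraph is typable. We always let $q\ge1$ denote an upper bound on the orders of the patterns.

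In a typed digraph with type classes $V_j$, the \emph{profile} of a vertex $v$ is the vector $(|N^+(v)\cap V_j|/|V(D)|)_{j\in T}$. Let $\partial\in\{\delta^0,\delta^+,\bar\delta\}$ and $\alpha\in(0,1)$. A scheme is \emph{$(\partial,\alpha)$-rigid}, with rational \emph{margin} $\eps>0$, if the following conditions hold. We call a validly typed digraph \emph{near-extremal} if $\partial(D)\ge\alpha-\eps$.
\begin{enumerate}
\item[(R1)] Every typable digraph has $\partial(D)\le\alpha$, and there are typable digraphs with $\delta^0(D)$ arbitrarily close to $\alpha$.
\item[(R2)] Two vertices of different types, taken from the same or from different near-extremal digraphs, have profiles at $\ell^\infty$-distance at least $\eps$.
\end{enumerate}
Typability is a global property. Rigidity makes it local above the threshold.

\begin{lemma}\label{lem:local}
For every $(\partial,\alpha)$-rigid scheme there is $K$, computable from $|T|$, $q$ and $\eps$, such that every digraph with $\partial(D)>\alpha$ has an untypable induced subdigraph on at most $K$ vertices.
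\end{lemma}

\begin{corollary}\label{cor:family}
For every $(\partial,\alpha)$-rigid scheme, the following hold.
\begin{enumerate}
\item[(i)] There is a finite family $\Hcal$ of acyclic digraphs such that all typable digraphs are $\Hcal$-free, and all $\Hcal$-free digraphs have $\partial(D)\le\alpha$.
\item[(ii)] There is a non-empty finite family $\Fcal$ of colored graphs with $\pcd(\Fcal)=\alpha$.
\end{enumerate}
Both families can be computed from the scheme and its margin.
\end{corollary}

\subsection{A universal degree system}

A \emph{degree system} is given by an oriented graph $E$, whose vertices we call \emph{classes}, together with thresholds. Each class $X$ has two \emph{ports}, $X^+$ and $X^-$. The \emph{partners} of $X^+$ are the out-neighbors of $X$ in $E$, and the partners of $X^-$ are its in-neighbors. Each port $P$ has an integer \emph{threshold} $\theta_P$ between $0$ and its number of partners.

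A \emph{host} replaces each class by a non-empty vertex set, and has arcs only along the arcs of $E$. Write $d(x,Y)$ for the fraction of $Y$ adjacent to $x$. The \emph{load} of $x\in X$ at a port $P$ of $X$ is the sum of $d(x,Y)$ over the partners $Y$ of $P$. The \emph{deficit} $\eta_P$ is the least non-negative number such that all loads at $P$ are at least $\theta_P-\eta_P$. For a set $\Pcal$ of patterns whose types are the classes, let
\[
\mu(\Pcal)=\inf\sum_P\eta_P,
\]
where the infimum is over hosts receiving no type-preserving homomorphism from a member of $\Pcal$.

The system is \emph{$R$-cyclic} if its classes are divided into \emph{phases} indexed by $\Z_R$, each phase is acyclic, and every arc between phases goes from one phase to the next. A pattern is \emph{$2$-degenerate} if its underlying graph is.

\begin{theorem}[Universal system]\label{thm:system}
For every $R\ge3$ there are an $R$-cyclic degree system and a positive integer $\kappa$ such that, for every feasible $\xi\in[0,1]$, some finite set $\Pcal_\xi$ of $2$-degenerate patterns has $\mu(\Pcal_\xi)=\xi/\kappa$.
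\end{theorem}

It matters that the system is fixed before $\xi$, because the value of $\xi$ that we need will depend on the system.

\subsection{From systems to schemes}

\begin{theorem}[Circular embedding]\label{thm:ring}
Let $0\le a<b\le1$. There are coprime integers $k,n$ with $a<k/n<b$, a closed interval $J\subset(a,b)$, a decreasing rational M\"obius map $\psi$ from $[0,1]$ onto $J$, and $\eps>0$, with the following property. For every feasible $\xi\in[0,1]$ there is a $(\bar\delta,\psi(\xi))$-rigid scheme $\Scal_\xi$, with margin $\eps$ and type set $\Z_n$, such that
\begin{enumerate}
\item[(i)] its patterns are $2$-degenerate, and its valid typings are homomorphisms to $C_n^k$;
\item[(ii)] in a near-extremal digraph, each window contains less than a $b$ fraction of the vertices.
\end{enumerate}
\end{theorem}

With Corollary~\ref{cor:family}, this already proves Theorem~\ref{thm:main} on a dense open set. The bound on $\bar\delta$, which is stronger than a bound on $\delta^0$, will be used to reach the remaining values.

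\section{Proofs of the technical ingredients}\label{sec:technical}

\subsection{From local to global typings}

The proof decodes a partition from a sample, as in~\cite{GGR}, and then runs a bounded search. Related devices are vertex-extendability~\cite{LMR} and the root elimination used in~\cite{LL}.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We first bound the number of valid typings of a digraph $D'$ with $\partial(D')\ge\alpha-\eps$. If two of them differ on less than an $\eps$ fraction of the vertices, then the two profiles of each vertex are at distance less than $\eps$. By (R2), the typings are equal.

Choose $s$ with $2|T|e^{-s\eps^2/2}\le\eps/6$, and sample $s$ independent random vertices. Given types for the sample, estimate the profile of every vertex from its out-neighbors in the sample. Assign to the vertex a type whose set of near-extremal profiles is closest to the estimate, breaking ties in a fixed way. If the sample is typed by a valid typing $\tau$, then each vertex receives its $\tau$-type with probability at least $1-\eps/6$. With probability at least $1/2$, we thus recover $\tau$ on all but an $\eps/3$ fraction of the vertices. Some sample succeeds in this way for at least half of the valid typings, and two such typings that agree on the sample are equal. Hence $D'$ has at most $L=2|T|^s$ valid typings.

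Now let $\partial(D)>\alpha$, and take $N$ from Lemma~\ref{lem:sample} for $L$ and $\eps$. Distinct valid typings of a vertex set give distinct valid typings of any sequence with that underlying set. So every set of at most $L$ vertices of $D$ lies in a set of at most $N$ vertices that has at most $L$ valid typings.

Put $m_L=N$ and $m_j=q(1+|T|m_{j+1})$ for $j<L$, and let $K=m_0$. Call a partial typing \emph{$m$-extendable} if, for any $m$ or fewer vertices, it extends to a valid typing of its domain together with those vertices. Suppose that all sets of at most $K$ vertices are typable. Then the empty typing $\tau_0$ is $m_0$-extendable.

Let $j<L$ and let $\tau_j$ be $m_j$-extendable. Call a type $i$ \emph{available} at $v$ if adding $v\mapsto i$ to $\tau_j$ gives an $m_{j+1}$-extendable partial typing. Each unavailable type either contradicts $\tau_j$ or is ruled out by a set of at most $m_{j+1}$ vertices. Given at most $q$ vertices, extend $\tau_j$ to them and to all their ruling-out sets. This gives a valid typing of these vertices by available types. In particular, every vertex has an available type.

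If each vertex had exactly one, these types would form a valid typing of $D$, contrary to (R1). So some vertex $v_j$ has two, giving incompatible $m_{j+1}$-extendable extensions $\tau_{j+1}$ and $\tau'_{j+1}$ of $\tau_j$. After $L$ steps, the $L+1$ partial typings $\tau'_1,\dots,\tau'_L,\tau_L$ are pairwise incompatible and $N$-extendable. Every set of at most $N$ vertices containing $v_0,\dots,v_{L-1}$ then has more than $L$ valid typings, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
We extend the layer argument of~\cite{CLLL} to patterns. Suppose that $H[m]^{\preceq}$ has a valid typing, where $m$ is large in terms of $|V(H)|$, $|T|$ and $q$. By pigeonhole and the Erd\H{o}s--Szekeres theorem, there are $q$ layers that carry the same typing $\tau$ of $V(H)$, and on which $\preceq$ is increasing or decreasing. In the increasing case, a homomorphism from a pattern to $(H,\tau)$ would lift to these layers, by using one layer for each pattern vertex in topological order. So $\tau$ is valid for $H$. In the decreasing case it is valid for $H^{\opp}$.

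For (i), take the digraphs $H[m]^<$ with $H$ untypable and $|V(H)|\le K$. They are untypable, and by Lemma~\ref{lem:local} one of them maps to any $D$ with $\partial(D)>\alpha$.

For (ii), take the colored graphs $H[m]$ such that $|V(H)|\le2K$ and both $H$ and $H^{\opp}$ are untypable. All members of $\Dcal(\Fcal)$ are untypable, so $\pi^\delta(\Dcal(\Fcal))\ge\alpha$. If $\delta^0(D)>\alpha$, then Lemma~\ref{lem:local} applies to both $D$ and $D^{\opp}$, so $D$ contains such an $H$ and $H[m]^<\to D$. This also shows that $\Fcal$ is non-empty. Theorem~\ref{thm:reduction} completes the proof.
\end{proof}

\subsection{A game that certifies a real number}

Two players, Challenger and Defender, play in rounds. In each round Challenger makes a \emph{move} in $\{0,1\}$. Defender replies with a \emph{letter} from the fixed alphabet $\{0,\dots,62,\#,\mathsf a,\mathsf b,\mathsf{stop}\}$ and a vector $(p,u,f,x,y,z)\in[0,1]^6$. The six entries are the \emph{registers}, and $p$ is the \emph{clock}.

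A \emph{test} is a non-strict linear inequality in the previous vector and the new one, whose entries we mark with primes. Its coefficients and constant term must be integers of absolute value at most $64$, and it must have a solution in $[0,1]^{12}$. There are finitely many tests. An equation counts as two tests.

A \emph{program} consists of an integer $h\ge2$ and a finite table. The \emph{word} of round $t$ lists the moves and letters of the last $\min\{t,h\}$ rounds, including round $t$. The table either declares a word illegal or prescribes a set of tests for it. Tests for the first round involve only the new vector.

For $\zeta>0$, a \emph{$\zeta$-strategy} for Defender never forms an illegal word, and never violates a prescribed test by more than $\zeta$. It must reply in the first round, and in every later round for which its previous clock exceeds $\zeta$.

An \emph{exact model} consists of a countable set $\Gamma$ of \emph{nodes} and a further node $o$, the \emph{root}. Each $v\in\Gamma\cup\{o\}$ has successors $v0,v1\in\Gamma$, and each $v\in\Gamma$ is reachable from $o$ and carries a letter and a vector. When Defender replies by following Challenger's moves from $o$, all words must be legal and all prescribed tests must hold. Finally, we require $\sum_{v\in\Gamma}p(v)\le1$.

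\begin{lemma}\label{lem:game}
For every feasible $\xi\in[0,1]$ there is a program with an exact model in which $f(o0)=\xi$, such that every $\zeta$-strategy replies to the opening move $0$ with $f\ge\xi-33\zeta$.
\end{lemma}

The audit in the proof is the simulation of deterministic time by alternating space due to Chandra, Kozen and Stockmeyer~\cite{CKS}.

\begin{proof}
Put $f_1=\xi$. Given $f_i\in[0,1]$, compute $\tilde f_i$ within $1/128$ of it, let $d_i$ be an integer in $[0,62]$ nearest to $64\tilde f_i-1$, and define $f_{i+1}$ by
\[
64f_i=d_i+2f_{i+1}.
\]
Then $f_{i+1}\in[0,1]$, and the digit $d_i$ is computable in time $2^{o(i)}$.

Fix a machine with one two-way infinite tape that computes these digits. It starts on cell $0$ with cells $1,\dots,i$ marked, and it comes to rest on cell $0$ with $d_i$ written there. For large $i$ it takes at most $2^{i-1}$ steps. The \emph{content} of a cell records its symbol and, if the head is there, the state. The content of cell $j$ at time $t+1$ is a fixed function $\Delta$ of the contents of cells $j-1,j,j+1$ at time $t$. We choose $B$ large in terms of the machine, and then a sufficiently large $i_0$.

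\smallskip\noindent\emph{The main line.}
As long as Challenger plays only $0$, the letters must be digits. The first round tests $8p'=2u'=2x'=1$. Each later round tests
\[
8p'=p,\qquad 2u'=u,\qquad 2x'=x+u,\qquad 64f=d+2f',
\]
where $d$ is the previous letter. In round $i\le i_0$, only the letter $d_i$ is legal. The intended reply in round $i$ has letter $d_i$ and vector $(8^{-i},2^{-i},f_i,i2^{-i},0,0)$.

Suppose that Challenger first plays $1$ in round $i+1$. If $i\le i_0$, play \emph{stops}: all further letters must be $\mathsf{stop}$, and nothing is tested. Otherwise an audit of the $i$th digit begins.

\smallskip\noindent\emph{The audit.}
The audit proceeds in blocks of $B$ rounds. Each block concerns a time $t$ and a cell $j$, with intended register values $y=tu$ and $z=\frac12+ju$. The first round of the first block tests $2y'=2z'=1$, corresponding to $(t,j)=(2^{i-1},0)$. In every round of the audit, each register that is not explicitly updated is tested to be unchanged.

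A block begins with $\#$ and continues with letters $\mathsf a,\mathsf b$. Before its last two rounds, these letters must spell a claimed content $\sigma$ and a justification. In the first block, $\sigma$ must be the final content of cell $0$ corresponding to the challenged digit. There are two kinds of justification.
\begin{itemize}
\item A triple $(\sigma_{-1},\sigma_0,\sigma_1)$ with $\Delta(\sigma_{-1},\sigma_0,\sigma_1)=\sigma$. Challenger's last two moves in the block select $e\in\{-1,0,1\}$. The next block must claim $\sigma_e$, and its first round tests $y'=y-u$ and $z'=z+eu$.
\item One of the four cases $j<0$, $j=0$, $1\le j\le i$, $j>i$. This is legal only if $\sigma$ is the initial content in that case. The last round of the block tests $y=0$ and, respectively,
\[
2z\le1-2u,\qquad 2z=1,\qquad 1+2u\le2z\le1+2x,\qquad 2z\ge1+2x+2u.
\]
Then play stops.
\end{itemize}
All these rules can be read from the last $h=\max\{i_0+2,2B\}$ rounds, so they form a program.

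\smallskip\noindent\emph{The exact model.}
Defender answers truthfully. There is one node for each round of the main line, and one stop node with zero vector. An audit node records $i,t,j$, where $t\ge0$ and $|j|\le2^{i-1}-t$, and the moves made so far in the current block. For each $i>i_0$ there are $O_B(4^i)$ audit nodes, each with clock $8^{-i}$. The clocks therefore sum to at most $\frac17+O_B(2^{-i_0})\le1$.

\smallskip\noindent\emph{Approximate strategies.}
Fix a $\zeta$-strategy. We may assume $33\zeta<1$. Let $N\ge1$ be the largest integer with $\zeta\le32^{-N}$. On the main line, induction shows that $p,u,x$ stay within $2\zeta$ of their intended values. Thus the strategy replies in rounds $1,\dots,N+1$.

Suppose that its letter in some round $i\le N$ is not $d_i$. Then $i>i_0$. Let Challenger audit this digit and always select a false claim from a triple, which is possible while $t>0$. During the first $2^{i-1}+2$ blocks, the errors in $p,u,x$ are $O_B(2^i\zeta)=O_B(16^{-i})$, and the errors in $y,z$ are $O_B(4^i\zeta)=O_B(8^{-i})$. As $i_0$ is large, the clock stays above $\zeta$, so Defender must keep replying.

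A triple at time $t=0$ would force $y'<0$. Hence Defender eventually names one of the four cases. The current claim is false, so either $t>0$ or the named case is wrong. Some test then fails by at least $2^{-i}-O_B(8^{-i})>\zeta$, a contradiction.

So the first $N$ letters are correct. The announced values $\hat f_i$ then satisfy $|\hat f_i-f_i|\le|\hat f_{i+1}-f_{i+1}|/32+\zeta/64$ for $i\le N$. Therefore $|\hat f_1-\xi|\le32^{-N}+\zeta\le33\zeta$.
\end{proof}

\subsection{Proof of the universal system theorem}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Take the program and the exact model from Lemma~\ref{lem:game}. We describe the system together with an infinite \emph{ideal host} $M$, in which every class is a copy of $[0,1)$ with Lebesgue measure. The host $M$ depends on the model, but the classes, partners and thresholds do not. A port has threshold $0$ unless we assign another value. All implicit constants in this proof are absolute.

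\smallskip\noindent\emph{Step 1: storing numbers.}
We keep $64$ ordinary copies of each register and four further copies $p_1^+,p_2^+,p_1^-,p_2^-$ of the clock. These are the \emph{stored numbers}. Use distinct ordinary copies for repeated terms, and write $-a=(1-a)-1$. Each test then says that a sum of distinct terms of the form $a$ or $1-a$, old or new, is at least an integer $\theta$. We call these inequalities \emph{checks}. We also include the checks $a'+(1-\tilde a')\ge1$ for all distinct copies $a,\tilde a$ of the same register, and prescribe them in every round. Checks with $\theta\le0$ are discarded. As tests are satisfiable, $\theta$ never exceeds the number of terms.

Each phase has \emph{passive} classes $Z_a$ and $Z_{1-a}$ for each stored number $a$, and a passive class $Z_\ell$ for each letter $\ell$. In $M$, a vertex \emph{reads} $Z_a$ at the node $v$ if its neighborhood there is $[0,a(v))$. It reads $Z_{1-a}$ at $v$ if its neighborhood there is $[0,1-a(v))$. It \emph{writes} $a$ at $v$ if its neighborhoods in these two classes are the complements of these two intervals.

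Each phase also has \emph{active} classes. In $M$, each active class contains disjoint intervals of lengths $p(v)$, $v\in\Gamma$, called \emph{cells}. The points in the cell of $v$ \emph{belong to} $v$. The remaining points belong to a dummy node, which has zero vector and an arbitrary letter, is its own successor, and whose cell is regarded as empty.

\smallskip\noindent\emph{Step 2: producing ports.}
A port is \emph{free} if it has no partners yet. We may give a free port of sign $\pm$ one of the following tasks. In each case we describe the neighborhoods in $M$ of a vertex belonging to $v$; the classes mentioned become the partners of the port.
\begin{itemize}
\item \emph{Spawn into $Y$} (threshold $1$). The vertex is adjacent to the cell of $v$ in $Y$, and reads $Z_{1-p_1^\pm}$ at $v$.
\item \emph{Cap $W_1,W_2$} (threshold $2$). The vertex is adjacent to everything outside the cell of $v$ in $W_1$ and in $W_2$, and reads $Z_{p_1^\pm}$ and $Z_{p_2^\pm}$ at $v$.
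\end{itemize}
A \emph{splitter} takes three free ports of the same sign $\pm$ and creates six active classes $W_j,X_j,Y_j$, for $j=1,2$. Two of the given ports spawn into $W_1$ and $W_2$, and the third caps $W_1,W_2$. The port $W_j^\pm$ spawns into $X_j$, which makes $W_j$ a partner of $X_j^\mp$. We give $X_j^\mp$ threshold $2$ and three more partners: a vertex belonging to $v$ is adjacent to the cell of $v$ in $Y_j$, and reads $Z_{1-p_1^\mp}$ and $Z_{1-p_2^\mp}$ at $v$. We also refer to this as spawning into $Y_j$. The ports $X_j^\pm$ and $Y_j^\mp$ are free. So a splitter turns three free ports of one sign into two of each sign.

Begin each phase with four active \emph{entry} classes, and use only their out-ports. Splitters change the numbers of available out-ports and in-ports as follows:
\[
(4,0)\to(3,2)\to(2,4)\to(4,3)\to(6,2).
\]
Repeating this gives arbitrarily many free out-ports. Spawning arranges the active classes into four trees, one for each entry class. We continue until one tree has enough free out-ports for the \emph{exit tasks} below. There is one set of these tasks for each move $b\in\{0,1\}$, and we again describe a vertex belonging to $v$.
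\begin{itemize}
\item For each entry class of the next phase, one port spawns into it, with threshold $1$. The vertex is adjacent to the cell of $vb$, and reads $Z_{1-p_1^+}$ of the next phase at $vb$.
\item For each stored number, one port writes it at $vb$ in the next phase, with threshold $1$.
\item One port has all letter classes of the next phase as partners, with threshold $1$. The vertex is adjacent to all of $Z_\ell$, where $\ell$ is the letter of $vb$, and to no other letter class.
\item For each check, one port has the threshold $\theta$ of that check. Its partners are the classes of the old terms in the current phase and the classes of the new terms in the next phase. If the check holds for $(v,vb)$, the vertex reads these classes at $v$ and $vb$, respectively. Otherwise it is adjacent to all their points.
\end{itemize}
To start the game, add to phase $0$ one \emph{root class} for each exit task, omitting the checks that involve old terms. All points of a root class belong to $o$, and its out-port performs the task.

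All thresholds are met in $M$. To see that each phase is acyclic, place the classes of $p_1^-,p_2^-$ first and the other passive classes last. Place each new active class after all existing active classes if it is created by an out-port, and before them otherwise. All arcs within the phase then point forward.

\smallskip\noindent\emph{Step 3: the patterns.}
A \emph{generation} consists of one vertex from each active class of a phase, with an arc between each spawning vertex and the vertex that it spawns. The \emph{root generation} consists of one vertex from each root class.

Let $\mathbf w=(b_1,\ell_1)\dots(b_r,\ell_r)$ with $1\le r\le h$. A \emph{skeleton} for $\mathbf w$ consists of generations $G_0,\dots,G_{r-1}$ in consecutive phases, followed by a possibly empty initial part $G_r$ of the next generation, in order of construction. Here $G_0$ may be the root generation, and must be so if $r<h$. For $1\le j\le r$, the exit vertices of $G_{j-1}$ for the move $b_j$ are joined, according to their tasks, to the entry vertices of $G_j$ and to one new vertex of type $Z_{\ell_j}$. A skeleton is an oriented forest.

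Consider a type-preserving homomorphism from a skeleton to $M$. The exit vertices of $G_0$ lie in one tree or in root classes, so their images belong to a common node $v_0\in\Gamma\cup\{o\}$. It follows that the image of $G_j$ belongs to $v_j=v_{j-1}b_j$, and that $v_j$ has letter $\ell_j$. Since $v_0$ is reachable from $o$, the word $\mathbf w$ occurs in a play of the exact model. Hence it is legal, and its prescribed checks hold for $(v_{r-1},v_r)$.

We say that two vertices of a skeleton \emph{conflict} in a class $Y$ in the following cases.
\begin{enumerate}
\item[(C1)] One is the vertex of $G_{j-1}$ that writes in $Y$ for the move $b_j$, where $j\in\{r-1,r\}$ and $j\ge1$. The other has the task of reading $Y$ at $v_j$. It does so either within a splitter in $G_r$, or as an exit vertex of $G_{r-1}$ for the move $b_r$ that spawns or performs a check prescribed for $\mathbf w$.
\item[(C2)] Both lie in $G_r$, and $Y$ is a class $W_j$ of a splitter. One vertex caps $W_j$, and the other either spawns into $W_j$ or lies in $X_j$.
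\end{enumerate}
By the previous paragraph, the images in $M$ of conflicting vertices have disjoint neighborhoods in $Y$.

As patterns we take all skeletons of illegal words, and all digraphs obtained from a skeleton by adding a common neighbor of type $Y$ to two vertices that conflict in $Y$. None of these maps to $M$. There are finitely many, and they are $2$-degenerate. They are acyclic, since every arc goes forward within a generation or to the next generation, when each added vertex is counted in the generation whose class it uses.

\smallskip\noindent\emph{Step 4: a host gives a strategy.}
Take a finite host avoiding these patterns, and let $\eta$ be the largest deficit of the ports defined so far. We claim that there is an absolute positive integer $C$ such that, if $C\eta<1$, Defender has a $\zeta$-strategy for every $\zeta>C\eta$.

Defender starts with an arbitrary root generation in the host. Suppose that Defender holds a generation and Challenger plays $b$. The letter vertex for $b$ has positive load, so it has a neighbor in some $Z_\ell$. Defender picks one and announces $\ell$. For each stored number $a$, let $x_a$ be its writer for $b$, and put $\hat a=d(x_a,Z_{1-a})$. Defender announces the values of the first ordinary copies.

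The vertices chosen for the last at most $h$ rounds form a homomorphic image of a skeleton. So the current word is legal, and conflicting vertices have disjoint neighborhoods in the class concerned. Since $d(x_a,Z_a)\ge1-\hat a-\eta$, a reader $y$ as in (C1) satisfies
\begin{equation}\label{eq:read}
d(y,Z_{1-a})\le1-\hat a\qquad\text{or}\qquad d(y,Z_a)\le\hat a+\eta,
\end{equation}
according to the class that it reads. The loads of the checking vertices now show that all prescribed checks hold up to $O(\eta)$. In particular, copies of a register agree up to $O(\eta)$, and all prescribed tests hold up to $O(\eta)$.

Suppose that the announced clock $\hat p$ exceeds $C\eta$. We choose the next generation in order of construction. By \eqref{eq:read}, a spawning port of threshold $1$ has degree at least $\hat p-O(\eta)>0$ into its target class. This supplies the entry vertices and, in each splitter, vertices $w_j\in W_j$ and $x_j\in X_j$.

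It remains to find a neighbor of $x_j$ in $Y_j$. Let $c$ be the capping vertex. Its load and \eqref{eq:read} give
\[
d(c,W_1)+d(c,W_2)\ge2-2\hat p-O(\eta).
\]
Each summand is at most $1-\hat p+O(\eta)$, since $c$ conflicts with the two spawning vertices. So each summand is at least $1-\hat p-O(\eta)$. As $c$ also conflicts with $x_j$, we get $d(x_j,W_j)\le\hat p+O(\eta)$. On the other hand, the port $X_j^\mp$ gives
\[
d(x_j,W_j)+d(x_j,Y_j)\ge2\hat p-O(\eta).
\]
Thus $d(x_j,Y_j)\ge\hat p-O(\eta)>0$, as required. These estimates use only \eqref{eq:read} and the deficits of the ports involved, so the constants do not grow from one splitter or round to the next. This proves the claim.

Let $\hat f$ be the value of $f$ announced after the opening move $0$. Put $\kappa=33C$. Lemma~\ref{lem:game} gives
\begin{equation}\label{eq:sound}
\hat f\ge\xi-\kappa\eta .
\end{equation}
The number $\hat f$ is defined by a root vertex alone, and \eqref{eq:sound} is trivial if $C\eta\ge1$.

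\smallskip\noindent\emph{Step 5: charging for $\hat f$.}
Add classes $A_0,\dots,A_\kappa,A_*$ and $U_0,\dots,U_\kappa$ to phase $0$. The out-port of each $A$-class has threshold $1$. Its partners, and its neighborhoods in $M$, are as follows.
\begin{itemize}
\item $A_0$ is adjacent to $[\xi/\kappa,1)$ in $U_0$.
\item For $1\le j\le\kappa$, $A_j$ is adjacent to $[0,\xi/\kappa)$ in $U_0$ and to $[\xi/\kappa,1)$ in $U_j$.
\item $A_*$ is adjacent to $[0,\xi/\kappa)$ in each of $U_1,\dots,U_\kappa$, and to $[0,1-\xi)$ in the class $Z_{1-f}$ of phase $1$ for the first copy of $f$.
\end{itemize}
We add three-vertex patterns forbidding a common neighbor of $A_0$ and $A_j$ in $U_0$, of $A_j$ and $A_*$ in $U_j$, and of $A_*$ and the root writer of $f$ for the move $0$ in $Z_{1-f}$. This completes the system and $\Pcal_\xi$.

The ideal host avoids $\Pcal_\xi$, and its only deficit is $\xi/\kappa$, at $A_0^+$. Sampling many random points from each class gives, by Hoeffding's inequality, finite hosts of total deficit at most $\xi/\kappa+o(1)$. So $\mu(\Pcal_\xi)\le\xi/\kappa$.

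Conversely, in a host avoiding $\Pcal_\xi$, let $\eta_0,\dots,\eta_\kappa,\eta_*$ be the new deficits. For $j\ge1$, a vertex of $A_j$ has degree at most $\eta_0$ into $U_0$, and hence at least $1-\eta_0-\eta_j$ into $U_j$. A vertex of $A_*$ therefore has degree at most $\eta_0+\eta_j$ into $U_j$. Its degree into $Z_{1-f}$ is at most $1-\hat f$. Its load and \eqref{eq:sound} give
\[
\kappa\eta_0+\sum_{j=1}^\kappa\eta_j+\eta_*\ge\hat f\ge\xi-\kappa\eta.
\]
Hence the total deficit is at least $\xi/\kappa$.
\end{proof}

\subsection{Proof of the circular embedding theorem}

Each window of $C_n^k$ serves one class as its out-neighborhood and another as its in-neighborhood. We force the second class to miss a prescribed amount of the window. The first can then miss that amount at no extra cost, which is how we implement a threshold.

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Fix a reduced fraction $\rho=k'/n'\in(a,b)$ and an integer $R>2/\rho$. Take the $R$-cyclic system of Theorem~\ref{thm:system}. For each port $P$, let $m_P$ be its number of partners minus $\theta_P$, and put $\sigma_0=2\sum_Pm_P$.

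\smallskip\noindent\emph{The scheme.}
Place the classes of phase $j$ in the arc $(j/R,(j+1)/R)$ of $\mathbb R/\Z$, in topological order. Every arc of the system then advances by a positive amount less than $\rho$. For each port $P$, choose $m_P$ \emph{auxiliary points} at distance less than $\rho$ from its class, ahead of it for an out-port and behind it for an in-port. Choose all positions so that no two differ by a multiple of $1/n'$.

Now take $k,n$ with $kn'-k'n=1$ and $n$ large, multiply the positions by $n$, and round them to elements of $\Z_n$. Since $k/n\to\rho$, points $x+jk$ and $x'+j'k$ with $|j|,|j'|\le n'+1$ are at distance $\Omega(n)$ whenever $x,x'$ are different chosen positions.

Consider a class at position $x$. Its out-port has window $I_x$ and \emph{shadow} $x+k+1$. For each auxiliary point $d$ of this port, delete from $C_n^k$ the arc from $d$ to the shadow, and give $d$ the window $I_d$. Its in-port has window $I_{x-k-1}$ and shadow $x-k-1$. For each auxiliary point $d$ of that port, delete the arc from the shadow to $d$, and give $d$ the window $I_{d-k-1}$. Call the windows of ports and auxiliary points \emph{marked}. Their number is bounded, and their indices are pairwise at distance $\Omega(n)$.

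The scheme $\Scal_\xi$ has type set $\Z_n$. Its patterns are those of $\Pcal_\xi$, together with a single arc for each ordered pair of types that is not a remaining arc of $C_n^k$. So (i) holds. Put
\[
g(\sigma)=\frac{k+k'\sigma}{n+n'\sigma},\qquad \psi(\xi)=g(\sigma_0+\xi/\kappa),\qquad J=\psi([0,1]).
\]
On $[0,\infty)$, the function $g$ decreases strictly from $k/n$ towards $\rho$. Thus $J\subset(a,b)$ for large $n$.

\smallskip\noindent\emph{The upper bound.}
Let $D$ be validly typed, with type proportions $w_i$. Put $\delta=\bar\delta(D)$ and $e=|\delta^+(D)-\delta^-(D)|/2$, and use the notation of Lemma~\ref{lem:windows}. We may assume $\delta>\rho$, that is, $\omega>0$. The lemma gives $s_i\ge e$, $w_i\ge\omega$ and $\delta=g(S/\omega)$. A vertex whose out-neighbors or in-neighbors are confined to $I_i$ misses weight at most $s_i+e$ of that window.

The classes of the system, with the arcs along $E$, form a host avoiding $\Pcal_\xi$. Let $P$ be a port with window $I_i$. Its shadow misses weight at least $m_P\omega$. If $\eta_P>0$, then some vertex misses weight at least $(m_P+\eta_P)\omega$ in the partners of $P$. In both cases $s_i+e\ge(m_P+\eta_P)\omega$. Likewise $s_i+e\ge\omega$ for the window of an auxiliary point.

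Let $S'$ be the sum of $s_i$ over unmarked windows. For large $n$, the number of marked windows times $e$ is at most $S'/2$. Summing over the marked windows gives
\begin{equation}\label{eq:cost}
S\ge(\sigma_0+\xi/\kappa)\omega+S'/2.
\end{equation}
Hence $\bar\delta(D)\le\psi(\xi)$.

\smallskip\noindent\emph{The lower bound.}
Take a host avoiding $\Pcal_\xi$, and blow it up so that its classes have equal size. Set $s_i=m_P+\eta_P$ on the window of each port $P$, $s_i=1$ on the windows of auxiliary points, and $s_i=0$ elsewhere. Define
\[
w_{i+1}=1+\sum_{j=0}^{n'-1}s_{i+jk}.
\]
As $n'k\equiv1\pmod n$, we have $w(I_{i+1})-w(I_i)=s_{i+1}-s_i$. So $\delta=w(I_i)-s_i$ is independent of $i$, and \eqref{eq:windows} holds with $\omega=1$.

For a chosen position $x$, the numbers $s_x$ and $s_{x-k-1}$ affect only the weights at $x+jk$ with $1\le|j|\le n'$. The shadows are at $x\pm(n'+1)k$. Thus all system classes, shadows and auxiliary points have weight $1$.

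Blow up $C_n^k$, without the deleted arcs, in the proportions $w_i$. Along the arcs of $E$, use a blowup of the host instead of complete pairs. Every vertex misses weight at most $s_i$ of each of its two windows $I_i$. This validly typed digraph therefore has
\[
\delta^0\ge\delta/W=g\Bigl(\sigma_0+\sum_P\eta_P\Bigr).
\]
Together with Theorem~\ref{thm:system}, this proves (R1).

\smallskip\noindent\emph{Separation of profiles.}
Choose $\eps$, independently of $\xi$, so small that $\delta\ge\psi(\xi)-\eps$ implies $\delta>\rho$ and $S/\omega\le\sigma_0+\xi/\kappa+1/8$. In a near-extremal digraph, \eqref{eq:cost} and \eqref{eq:windows} then give
\[
S'\le\omega/4,\qquad S\le(\sigma_0+2)\omega,\qquad \frac1{n+n'(\sigma_0+2)}\le\omega\le\frac1n.
\]
Every window has weight at most $\delta+S\le\rho+O(1/n)$, which gives (ii).

Let $i\ne j$. If $I_i$ is unmarked, a vertex of type $i$ misses weight at most $2s_i\le\omega/2$ of $I_i$. So it has out-neighbors of weight at least $\omega/2$ in each class of the non-empty set $I_i\setminus I_j$. The case of unmarked $I_j$ is symmetric. If both windows are marked, then $|I_i\setminus I_j|=\Omega(n)$, whereas the vertex misses weight at most $2S=O(\omega)$. So the same bound holds for some class of $I_i\setminus I_j$. A vertex of type $j$ has no out-neighbors in such a class. This gives (R2) after decreasing $\eps$.
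\end{proof}

\section{Proof of the value-set theorem}\label{sec:values}

\subsection{Rational values}

\begin{lemma}\label{lem:rational}
Let $k/n\in(0,1)$ be a reduced fraction. The scheme whose valid typings are the homomorphisms to $C_n^k$ is $(\delta^+,k/n)$-rigid.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:windows} with $\delta=\delta^+(D)$. All $s_i$ are non-negative and $S=k-n\delta$, so $\delta\le k/n$. Also $\delta^0(C_n^k)=k/n$. As $\delta\to k/n$, all $s_i$ tend to $0$ and all $w_i$ tend to $1/n$. The profile of a vertex of type $i$ then tends to $\mathbf1_{I_i}/n$, and these vectors are distinct.
\end{proof}

For rational $\gamma=k/n\in(0,1)$, let $\Hcal_\gamma$ be the resulting family from Corollary~\ref{cor:family}(i), together with the reverses of its members. Every $\Hcal_\gamma$-free digraph has $\delta^+\le\gamma$ and $\delta^-\le\gamma$. The digraph $C_n^k$ is isomorphic to its reverse, so it is $\Hcal_\gamma$-free.

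\subsection{Irrational values}

We substitute digraphs into the vertices of another circular digraph. One vertex receives a scheme from Theorem~\ref{thm:ring}. The others receive digraphs of a rational semidegree, which we adjust to reach the target.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A single edge has density $0$. Other rational values are covered by Lemma~\ref{lem:rational} and Corollary~\ref{cor:family}(ii). So let $\alpha$ be irrational.

There are infinitely many $n$ for which the fractional part $\{n\alpha\}$ is smaller than $\{n_1\alpha\}$ for all $1\le n_1<n$, and these fractional parts tend to $0$. Choose a large such $n$ and write $n\alpha=k+\beta_0$, with
\[
1\le k\le n-2,\qquad 0<\beta_0<\min\{\alpha,\tfrac12\}.
\]
In this proof, windows refer to these $k$ and $n$.

\smallskip\noindent\emph{Step 1: the weights are nearly uniform.}
Suppose that a probability vector $w$ satisfies $w(I_i)+\beta_0w_i\ge\alpha$ whenever $w_i>0$. We claim that $w$ is uniform.

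From each point $i$ of the support, jump to the last point of the support in $I_i$; it exists because $\beta_0<\alpha$. These jumps contain a cycle, of some length $n_1\le n$, that winds $k_1\le n_1k/n$ times around $\Z_n$. The windows of this cycle cover the support exactly $k_1$ times. Summing their inequalities gives $0<n_1\alpha-k_1\le\beta_0$, so $n_1=n$.

Thus all $n$ inequalities hold. Their left sides sum to $k+\beta_0=n\alpha$, so all are equalities. Subtracting consecutive ones gives $w_{i+k+1}=(1-\beta_0)w_{i+1}+\beta_0w_i$. The set of points of maximum weight is therefore closed under subtracting $k$ and $k+1$, which proves the claim.

By compactness, there is $\eps_0\in(0,\beta_0/(4n))$ with the following property. Put $\gamma_1=\beta_0+\eps_0$. Then every probability vector $w$ satisfies
\begin{equation}\label{eq:uniform}
w(I_i)+\gamma_1w_i\ge\alpha-\eps_0\ \text{ whenever }w_i>0
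\quad\Longrightarrow\quad
\Bigl|w_i-\frac1n\Bigr|\le\frac{\beta_0}{4n^2}\ \text{ for all }i.
\end{equation}

\smallskip\noindent\emph{Step 2: choosing the parameters.}
Given $\gamma$ and $\beta$, put $b_0=\beta$ and $b_i=\gamma$ for $i\ne0$. Let $\Phi(\gamma,\beta)$ be the largest $\delta$ for which some probability vector satisfies
\begin{equation}\label{eq:LP}
w(I_i)+b_iw_i\ge\delta,\qquad w(I_{i-k-1})+b_iw_i\ge\delta\qquad(i\in\Z_n).
\end{equation}
This function is non-decreasing and $1$-Lipschitz in each variable, and $\Phi(\gamma,\gamma)=(k+\gamma)/n$.

We have $\Phi(\gamma_1,\beta_0)>\alpha$. Indeed, for uniform $w$ and $\delta=\alpha$, only the two constraints at $0$ are tight. Move a small weight $2t$ from $0$ to $1$ and $-1$ in equal parts. This raises both left sides by $t(1-2\beta_0)>0$.

Choose $\eps_1\in(0,\eps_0)$ with $\Phi(\gamma_1,\beta_0-\eps_1)>\alpha$, and apply Theorem~\ref{thm:ring} to the interval $(\beta_0-\eps_1,\beta_0)$. Let $J=[\beta_1,\beta_2]$ and $\psi$ be the resulting interval and map, and let $\gamma'<\beta_0$ be the semidegree of its circular digraph.

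Let $\gamma\in[\beta_0,\gamma_1]$ and $\beta\in J$. Then $\Phi(\gamma,\beta)\ge\alpha-\eps_0$, so an optimal $w$ has $w_0>0$ by \eqref{eq:uniform}. Summing \eqref{eq:LP} gives $\Phi(\gamma,\beta)<(k+\gamma)/n$. Now mix $w$ with a proportion $t$ of the uniform vector. The mixture satisfies \eqref{eq:LP} with a strictly larger $\delta$, when $\beta$ is replaced by
\[
\frac{(1-t)\beta w_0+t\gamma/n}{(1-t)w_0+t/n},
\]
and this number tends to $\beta$ as $t\to0$. Hence $\Phi(\gamma,\cdot)$ is strictly increasing on $J$.

On $J$ we have $\Phi(\beta_0,\beta)<\alpha<\Phi(\gamma_1,\beta)$. So some $\gamma\in(\beta_0,\gamma_1)$ gives the value $\alpha$ at the midpoint of $J$. After a small perturbation, $\gamma$ is rational and $\Phi(\gamma,\beta_1)<\alpha<\Phi(\gamma,\beta_2)$. Choose $\beta\in J$ with $\Phi(\gamma,\beta)=\alpha$.

In the linear program \eqref{eq:LP}, the number $\beta$ occurs only in the column of $w_0$, and all other entries are rational. By Cramer's rule at an optimal vertex, $\alpha$ is a quotient of two affine functions of $\beta$ with rational coefficients. This quotient is not constant, since $\alpha$ is irrational. Therefore $\beta$ and $\xi=\psi^{-1}(\beta)$ are feasible.

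\smallskip\noindent\emph{Step 3: the scheme.}
Let $\Hcal$ be the family given by Corollary~\ref{cor:family}(i) for $\Scal_\xi$. Define a scheme with type set $\Z_n$ and the following patterns:
\begin{itemize}
\item a single arc from type $i$ to type $j$, whenever $j\notin I_i\cup\{i\}$;
\item each member of $\Hcal\cup\Hcal_{\gamma'}$, with all vertices of type $0$;
\item for each $i\ne0$, each member of $\Hcal_\gamma$, with all vertices of type $i$.
\end{itemize}
We show that it is $(\delta^0,\alpha)$-rigid. The theorem then follows from Corollary~\ref{cor:family}(ii) and Theorem~\ref{thm:reduction}.

Blow up $C_n^k$ in proportions close to an optimal solution of \eqref{eq:LP}. Inside class $0$, place a blowup of an $\Scal_\xi$-typable digraph with $\delta^0$ close to $\beta$. Inside each other class, place a balanced blowup of the circular digraph of semidegree $\gamma$. The result is typable and has $\delta^0$ arbitrarily close to $\alpha$.

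Conversely, let $D$ be validly typed, with $\delta=\delta^0(D)\ge\alpha-\eps_0$ and type proportions $w_i$. Each non-empty class induces a digraph with $\delta^+\le\gamma_1$. So \eqref{eq:uniform} applies, and all classes are non-empty. If $\delta_i^\pm$ are the normalized minimum degrees inside class $i$, then
\[
w(I_i)+\delta_i^+w_i\ge\delta,\qquad w(I_{i-k-1})+\delta_i^-w_i\ge\delta.
\]
Here $\delta_i^\pm\le\gamma$ for $i\ne0$, and $(\delta_0^++\delta_0^-)/2\le\beta$. Average the first inequality at $i$ with the second at $-i$, and use $-I_i=I_{-i-k-1}$. This shows that the symmetric vector $((w_i+w_{-i})/2)_i$ satisfies \eqref{eq:LP}. Hence $\delta\le\alpha$, and (R1) holds.

Finally, a vertex of type $i$ has out-neighbors only in the $k+1$ classes of $I_i\cup\{i\}$. By \eqref{eq:uniform}, its out-neighbors in each of these classes have weight at least
\[
\alpha-\eps_0-k\Bigl(\frac1n+\frac{\beta_0}{4n^2}\Bigr)\ge\frac{\beta_0}{2n}.
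\]
The sets $I_i\cup\{i\}$ are distinct because $k+1<n$, so (R2) holds.
\end{proof}

\section{Proof of the single-graph and undecidability results}\label{sec:single}

We replace a family by a categorical product, as is done for hypergraphs in~\cite{LL}. In the colored setting, the order of the colors selects one factor, and the other factors behave like a large clique.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Apply Theorem~\ref{thm:ring} to $(0,\frac12)$, obtaining $k,n,J,\psi$. Choose a positive integer $t$ such that the interval $\{t/(1-\beta):\beta\in J\}$ has length greater than $1$. There is $\alpha_0<1$ such that every $\alpha\in[\alpha_0,1)$ satisfies
\begin{equation}\label{eq:join}
\frac1{1-\alpha}=r+\frac t{1-\beta}
\end{equation}
for some $\beta$ in the interior of $J$ and some integer $r>3tn+2(tn)^{t+1}$. If $\alpha$ is feasible, then so is $\xi=\psi^{-1}(\beta)$.

\smallskip\noindent\emph{Step 1: a rigid scheme.}
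Take $t$ disjoint copies of $\Scal_\xi$, and $r$ further \emph{plain} types. Forbid arcs within each plain type, and add no other patterns. Call each copy and each plain type a \emph{block}.

In a validly typed digraph with $\delta^0=\delta$, a plain block has weight at most $1-\delta$, and any other block has weight at most $(1-\delta)/(1-\beta)$. So $\delta\le\alpha$ by \eqref{eq:join}. Joining nearly optimal blocks by all arcs in both directions approaches this bound. This proves (R1).

As $\delta\to\alpha$, every block weight tends to its upper bound, and the semidegree inside each non-plain block tends to $\beta$. Two types in one block therefore have separated profiles, by the rigidity of $\Scal_\xi$.

For types in different blocks, use Theorem~\ref{thm:ring}(ii). Each type $i$ has a fixed set $N_i$ of types in its own block to which it sends no arcs, of weight at least $\frac{1-\alpha}{2(1-\beta)}-o(1)$. A vertex of type $j$ in another block misses $N_j$, and misses total weight at most $1-\alpha+o(1)$. So its out-neighbors in $N_i$ have weight at least $\frac{\beta(1-\alpha)}{1-\beta}-o(1)$. Thus the scheme is $(\delta^0,\alpha)$-rigid. For fixed $r$, one margin works for all feasible $\beta\in J$.

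Put $N=r+t+1$, so that $\alpha>1-\frac1{N-1}$. Let $\Gcal$ contain, up to isomorphism, all loopless digraphs $G$ on at most $K'$ vertices such that $\delta^0(G)>1-\frac1{N-1}$ and both $G$ and $G^{\opp}$ are untypable. By Lemmas~\ref{lem:local} and~\ref{lem:sample}, we can choose $K'$ so that every loopless $D$ with $\delta^0(D)>\alpha$ receives a homomorphism from a member of $\Gcal$. In particular, $\Gcal$ is non-empty. By a greedy choice, each vertex of each $G\in\Gcal$ lies in a transitive tournament on $N$ vertices, and in a bidirected clique on at least $r/2$ vertices.

\smallskip\noindent\emph{Step 2: multiplying by a clique.}
Let $G\times K_N$ have vertex set $V(G)\times[N]$, with an arc from $(g,i)$ to $(g',i')$ when $gg'$ is an arc and $i\ne i'$. We claim that $G\times K_N$ is untypable for $G\in\Gcal$.

Suppose that $(g,i)\mapsto f_g(i)$ is a valid typing. If $g,g'$ are adjacent, then $f_g(i)\ne f_{g'}(i')$ for all $i\ne i'$. When $f_g$ is not injective, let $c(g)$ be one of its most frequent values. Then $c(g)$ lies outside the image of $f_{g'}$ for every neighbor $g'$ of $g$.

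Assume that some $f_g$ is injective, and let $Q$ be a bidirected clique of size at least $r/2$ containing $g$. The non-injective members of $Q$ have distinct $c$-values outside the image of $f_g$. There are $r+tn$ types, so there are fewer than $tn$ such members. Among the injective members, each plain type occurs in at most one position $i$. Hence there are $t+1$ positions at which none of them has a plain type. By the choice of $r$, two injective members agree on these positions. We obtain $t+1$ non-plain types with arcs in both directions between any two. Two of them lie in the same block, which is impossible as $k<n/2$.

So $c(g)$ is defined for all $g$. The other vertices of an $N$-vertex tournament through $g$ have distinct $c$-values outside the image of $f_g$. This image therefore has fewer than $tn$ elements, and $f_g$ takes the value $c(g)$ at least three times.

Since $G$ is untypable, some pattern maps to $(G,c)$. The pattern is $2$-degenerate, so we can greedily give each of its vertices, with image $g$, a position in $f_g^{-1}(c(g))$, with different positions on adjacent vertices. This maps the pattern to the typed digraph $G\times K_N$, a contradiction.

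\smallskip\noindent\emph{Step 3: the forbidden graph.}
For large $m$, let
\[
F=\prod_{G\in\Gcal}G[m].
\]
Two vertices are adjacent when they are adjacent in every factor, and the color of a vertex is its tuple of layers in $[m]^{\Gcal}$. A lexicographic order with leading coordinate $G$ gives an orientation of $F$ that projects to $G$. Every digraph maps to a loop. So the choice of $K'$ and Theorem~\ref{thm:reduction} give $\pcd(F)\le\alpha$.

For the reverse inequality, it suffices to show that no $F^{\preceq}$ is typable. Suppose that it has a valid typing. Each color class then carries a map from $\prod_GV(G)$ to the types. By Theorem~\ref{thm:grid}, there is a subgrid of side $\max\{q,N\}$ on which this map is constant and $\preceq$ is lexicographic. Let $G_0$ be the leading coordinate, and suppose first that it is not reversed.

In each other factor $G$, fix a transitive tournament $z_1^G,\dots,z_N^G$, with arcs from smaller to larger indices. Give $(g,i)\in V(G_0\times K_N)$ the type of $(g,(z_i^G)_{G\ne G_0})$. By Step 2, some pattern maps to this typed digraph, say by $v\mapsto(g_v,i_v)$.

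Send $v$ to the copy of $(g_v,(z^G_{i_v})_{G\ne G_0})$ in the following color class of the subgrid. In coordinate $G_0$, use the position of $v$ in a topological order of the pattern. In every other coordinate, use the $i_v$th layer. Each arc of the pattern becomes an edge in every factor, and $\preceq$ orients it correctly. This contradicts validity. If the leading coordinate is reversed, the same argument applies with $G_0^{\opp}\times K_N$ and the reverse topological order. Hence $\pcd(F)=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Fix a rational $\rho\in[\alpha_0,1)$, and write it as in \eqref{eq:join}. This fixes $r$ and a rational $\xi_0=\psi^{-1}(\beta)\in(0,1)$. Given a Turing machine $\mathsf M$, put
\[
\xi=\begin{cases}\xi_0(1-2^{-j})&\text{if $\mathsf M$ halts on the empty input at step $j$,}\\ \xi_0&\text{if it never halts.}\end{cases}
\]
Simulating $m$ steps of $\mathsf M$ determines $\xi$ within $2^{-m}$. So the digit machine of Lemma~\ref{lem:game}, an explicit polynomial bound on its running time, and hence $B$, $i_0$ and the program can all be computed from $\mathsf M$.

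The patterns of $\Scal_\xi$ are listed explicitly from the program. Keep $r$ fixed in the proof of Theorem~\ref{thm:single}. Then the margin does not depend on $\mathsf M$, and we can compute $K'$, $\Gcal$ and $F$ in turn. As $\psi$ is decreasing, $\pcd(F)=\rho$ if $\mathsf M$ never halts, and $\pcd(F)>\rho$ otherwise. This reduces the halting problem to the stated problem.

For finite families, apply Theorem~\ref{thm:ring} to any subinterval of $(0,1)$, and put $\xi_0=1$ and $\rho=\psi(1)$. Corollary~\ref{cor:family}(ii) computes from $\mathsf M$ a family $\Fcal$ with $\pcd(\Fcal)=\psi(\xi)$, which is at most $\rho$ exactly when $\mathsf M$ never halts. The family $\Dcal(\Fcal)$ gives the statement for acyclic digraphs.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The minimum-degree value set is limited by computational complexity, and it contains every algebraic number in $[0,1)$. We close with three problems that our method does not settle.

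\medskip

\noindent\emph{The exact value set.}
Theorem~\ref{thm:main} and Proposition~\ref{prop:time} leave a gap between subexponential and doubly exponential time, so they do not characterize the value set. Lemma~\ref{lem:sample} shows that every value has lower bounds within $2^{-m}$ whose certificates can be checked in time $2^{O(m)}$. Is every number in $[0,1)$ that is computable in time $2^{O(m)}$ a value?

\medskip

\noindent\emph{Small values for one graph.}
The product construction needs a join with a large bidirected clique, which is why Theorem~\ref{thm:single} applies only near $1$. Can $\pcd(F)$ be irrational for a single bipartite colored graph $F$? Is exact comparison decidable for such graphs?

\medskip

\noindent\emph{Out-degree alone.}
Both the splitter and the circular embedding use in-degrees as well as out-degrees. The Caccetta--H\"aggkvist conjecture assumes only an out-degree bound, and our results have no bearing on its truth. It would be interesting to know whether every feasible number in $[0,1)$ is also the minimum out-degree threshold of a finite family of digraphs.

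\end{document}
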